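\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}_F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}

\begin{document}
\title[The zeta identity for complexes arising from $\PGL(3)$]{A Short Proof of the Zeta Identity for Complexes Arising from $\PGL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
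Kang and Li expressed the zeta function of a finite quotient $X_\G$ of the Bruhat-Tits building of $\PGL_3$ in terms of the Euler characteristic, the Hecke operators, and an operator on pointed chambers. We obtain their identity by multiplying two $2\times 2$ block matrices whose determinants are the reciprocals of the two edge zeta functions. The computation uses only the incidence relations of a finite projective plane and Schur's determinant formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} The zeta function $Z(X,u)$ of a finite connected graph $X$ goes back to Ihara \cite{Ih}. It is the product of the factors $(1-u^{l(C)})^{-1}$ over the primitive cycles $C$ without backtracking or tail, taken up to the choice of starting vertex, where $l(C)$ is the number of edges of $C$. Hashimoto \cite{Ha} identified its reciprocal with $\det(I-A_eu)$, where $A_e$ is the non-backtracking operator on directed edges. A second expression involves the vertices.

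\begin{theorem}[Ihara \cite{Ih}]
If $X$ is $(q+1)$-regular, with adjacency matrix $A$ and Euler characteristic $\chi(X)$, then
$$Z(X,u)=\frac{(1-u^2)^{\chi(X)}}{\det(I-Au+qu^2I)}.$$
\end{theorem}

Bass \cite{Ba} passed from one expression to the other by a short computation with block matrices. Our aim is a proof of the same kind, and of about the same length, in dimension two.

\subsection{}\label{setup} Let $F$ be a nonarchimedean local field with ring of integers $\oo$, uniformizer $\pi$, and residue field of order $q$. The two-dimensional counterpart of the $(q+1)$-regular tree is the Bruhat-Tits building $\B$ of $\PGL_3(F)$. Fix a discrete, torsion-free, cocompact subgroup $\G$ of $\PGL_3(F)$ with $\ord_\pi\det\G\subset 3\Z$, and put $X_\G=\G\backslash\B$. This finite complex carries the Hecke operators $A_1,A_2$ on vertices, an operator $L_E$ on edges of type $1$, and an operator $L_B$ on pointed chambers. They are defined in \S\ref{operators}.

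A cycle in $X_\G$ is a closed edge path with a starting vertex, and its cyclic shifts are said to be equivalent to it. It is \emph{geodesic} if it lifts to a straight segment in an apartment of $\B$, \emph{tailless} if all of its cyclic shifts are geodesic, and \emph{primitive} if it is not a power of a shorter cycle. Following Kang and Li \cite{KL1}, set
$$Z_{1,i}(X_\G,u)=\prod_{[C]}\big(1-u^{i\,l(C)}\big)^{-1}\quad(i=1,2),\qquad Z(X_\G,u)=Z_{1,1}(X_\G,u)\,Z_{1,2}(X_\G,u).$$
The product is over the classes of primitive tailless geodesic cycles whose edges all have type $i$. The exponent $i\,l(C)$ is called the algebraic length of $C$.

\subsection{} We give a new proof of the following closed form, which is Theorem C of \cite{KL1}.

\begin{maintheorem}[Kang and Li]
The zeta function of $X_\G$ is the rational function
\begin{equation}\label{zeta}
Z(X_\G,u)=\frac{(1-u^3)^{\chi(X_\G)}}{\det(I-A_1u+qA_2u^2-q^3u^3I)\,\det(I+L_Bu)}.
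\end{equation}
In terms of operators, with $\Delta=I-A_1u+qA_2u^2-q^3u^3I$,
\begin{equation}\label{identity}
(1-u^3)^{\chi(X_\G)}\det(I-L_Eu)\det(I-L_E^tu^2)=\det\Delta\,\det(I+L_Bu).
\end{equation}
\end{maintheorem}

The factor $\det\Delta$ ties the zeta function to the spectrum: its nontrivial zeros all have absolute value $q^{-1}$ precisely when $X_\G$ is Ramanujan in the sense of \cite{Li}. This condition is what \cite{KL1} calls the Riemann hypothesis for $Z(X_\G,u)$.

\subsection{} A weak form of Ihara's formula for $\PGL_3$ was found by Deitmar and Hoffman \cite{DH}. The Main Theorem itself has been proved by three methods. The original proof \cite{KL1} classifies the elements of $\G$ and counts the cycles and galleries in each conjugacy class. (The resulting sums over conjugacy classes, recorded in Theorems A and B there, are neither used nor reproved here.) Kang, Li and Wang \cite{KLW} compute the eigenvalues of the operators in (\ref{identity}) from the representation theory of $\PGL_3(F)$.

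The third method is cohomological, and follows Hoffman's reformulation \cite{Ho} of Bass's argument. Kang and Li \cite{KL2} used it for Artin $L$-functions, and Kang and Yu \cite{KY} carried it to $\PGL_n$. Its most elementary version, and the work closest to this paper, is that of Kang and Wang \cite{KW}. They showed that the identity depends only on incidence in the vertex links, and they replaced the passage to cohomology by Sylvester's determinant identity. Their proof builds a deformed cochain complex with differentials $d_0,d_1$ and two further maps $\delta_1,\delta_2$ going the other way. It matches the three components of $(1-u^3)I+d\delta+\delta d$ with the vertex, edge and chamber factors, and then evaluates the alternating product of their determinants.

\subsection{} The proof below needs no complex and no homotopy. It starts from the two edge determinants and multiplies them. Let $S$ and $T$ record the initial and terminal vertices of the type $1$ edges, and let $N$ record which pairs of edges are consecutive sides of a chamber. Then $L_E=TS^t-N$, so the edge determinants are those of
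$$\begin{pmatrix} I+uN & uT\\ S^t & I\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix} I+u^2N^t & -S\\ -u^2T^t & I\end{pmatrix}.$$
Each block of their product is evaluated by one count in a projective plane. Up to powers of $1-u^3$, the upper left block has determinant $\det(I+L_Bu)$, and its Schur complement is $\Delta$.

This product is the new step; the devices around it have precedents. The matrices $S$ and $T$ come from Bass's proof, and Proposition \ref{chamber} is his elimination with the rotation of a chamber in place of the reversal of an edge. The matrix $S-uT$ used there is a deformed coboundary of the kind found in \cite{Ba,Ho,KL2}. Bordering an incidence matrix by a constant row and column is familiar from the theory of symmetric designs \cite{La}.

In \S\ref{operators} we translate the definitions into matrices, and in \S\ref{edge} we turn the Euler products into determinants by Hashimoto's argument. The identity (\ref{identity}) is proved in \S\ref{chambers} and \S\ref{proof}. Section \ref{variants}, which is not needed for the Main Theorem, shows that the same computation works in the more general settings of \cite{KW} and \cite{KL2}.

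\section{Simplices and operators}\label{operators}

\subsection{Simplices of $\B$ and their out-neighbors}\label{simplices}
A vertex of $\B$ is the homothety class $[L]$ of a lattice $L=g\oo^3$ in $F^3$, and its type is $\ord_\pi\det g$ modulo $3$. A directed edge of type $i\in\{1,2\}$ is a pair $([L],[L'])$ with $L\supset L'\supset\pi L$ and $[L:L']=q^i$. It raises the vertex type by $i$, and its reverse has type $3-i$. A pointed chamber is a triple $([L],[L'],[L''])$ with $L\supsetneq L'\supsetneq L''\supsetneq\pi L$. If $(x,y,z)$ is a pointed chamber, then so is $(y,z,x)$.

Out-neighbors are defined as follows.
\begin{itemize}
\item The type $i$ out-neighbors of a vertex $x$ are the vertices $y$ such that $(x,y)$ has type $i$.
\item The out-neighbors of a type $1$ edge $(x,y)$ are the type $1$ edges $(y,z)$ such that $(x,y,z)$ is not a pointed chamber.
\item The out-neighbors of a pointed chamber $(x,y,z)$ are the pointed chambers $(y,z,w)$ with $w\ne x$.
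\end{itemize}

At a vertex $y=[L]$, the type $1$ edges $(x,y)$ correspond to the one-dimensional subspaces of $L/\pi L$, and the type $1$ edges $(y,z)$ to the two-dimensional subspaces. The triple $(x,y,z)$ is a pointed chamber exactly when the first subspace lies in the second. In other words:
\begin{itemize}
\item[($*$)] \emph{The type $1$ edges entering a vertex and those leaving it are the points and the lines of a projective plane of order $q$. The pointed chambers having this vertex in the middle correspond bijectively to the incident point-line pairs.}
\end{itemize}

\subsection{The quotient $X_\G$}
Let $\V$, $\E$ and $\Ch$ be the finite sets of $\G$-orbits of vertices, type $1$ edges and pointed chambers. Since $\G$ preserves vertex types, the three pointings of a chamber lie in different orbits. Hence
$$|\V|=n_0,\qquad|\E|=n_1,\qquad|\Ch|=3n_2,\qquad\chi(X_\G)=n_0-n_1+n_2,$$
where $n_j$ is the number of $j$-dimensional cells of $X_\G$. Distinct cells are allowed to have the same vertices.

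The matrices $A_i$, $L_E$ and $L_B$ are indexed by $\V$, $\E$ and $\Ch$, respectively. In each case the $(a,b)$ entry is the number of out-neighbors (of type $i$, for $A_i$) of a fixed lift of $a$ that lie over $b$.

The stabilizer in $\G$ of a vertex is discrete, compact and torsion-free, hence trivial. So an edge or a pointed chamber of $X_\G$ has exactly one lift once a lift of one of its vertices is prescribed. In particular, ($*$) holds in $X_\G$.

\subsection{Incidence matrices}\label{incidence}
To a map $f$ between finite sets attach the matrix whose $(a,b)$ entry is $1$ if $f(a)=b$ and $0$ otherwise. Let $S,T,P,R$ be the matrices of the maps induced on orbits by
\begin{align*}
s&:\E\to\V,\quad (x,y)\mapsto x, & p&:\Ch\to\E,\quad (x,y,z)\mapsto(x,y),\\
\tau&:\E\to\V,\quad (x,y)\mapsto y, & r&:\Ch\to\Ch,\quad (x,y,z)\mapsto(y,z,x),
\end{align*}
with $S,T$ belonging to $s,\tau$ and $P,R$ to $p,r$. Put $N=P^tRP$. Its $(e,e')$ entry counts the pointed chambers with first side $e$ and second side $e'$. By ($*$), this entry is $1$ if $\tau(e)=s(e')$ and the point $e$ lies on the line $e'$, and it is $0$ otherwise.

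By unique lifting, the definitions of the operators read
\begin{equation}\label{dictionary}
A_1=S^tT,\qquad A_2=T^tS,\qquad L_E=TS^t-N,\qquad L_B=RPP^t-R.
\end{equation}
Indeed, $TS^t$ leads from $(x,y)$ to every type $1$ edge $(y,z)$, and subtracting $N$ removes those which complete a chamber. Likewise $RPP^t$ leads from $(x,y,z)$ to every pointed chamber $(y,z,w)$, and subtracting $R$ removes $w=x$.

\begin{lemma}\label{relations}
The following relations hold.
\begin{itemize}
\item[(1)] $R^3=I$, $\;R^t=R^2$, and $\det(I-uR)=(1-u^3)^{n_2}$.
\item[(2)] $P^tP=(q+1)I$ and $S^tS=T^tT=(q^2+q+1)I$.
\item[(3)] $RPS=PT$ and $NS=(q+1)T$.
\item[(4)] $NN^t=qI+TT^t$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The permutation $r$ consists of $n_2$ cycles of length three.

(2) In a projective plane of order $q$, each point lies on $q+1$ lines, and there are $q^2+q+1$ lines and as many points.

(3) Both $s\circ p\circ r$ and $\tau\circ p$ send $(x,y,z)$ to $y$, so $RPS=PT$. Multiplying by $P^t$ on the left gives $NS=P^tPT=(q+1)T$.

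(4) The $(e,e')$ entry of $NN^t$ is zero unless $\tau(e)=\tau(e')$. In that case it is the number of lines through the points $e$ and $e'$, namely $q+1$ if $e=e'$ and $1$ otherwise.
\end{proof}

\section{Edge zeta functions as determinants}\label{edge}

\subsection{Geodesics of type $1$}
The apartment attached to a basis $b_1,b_2,b_3$ of $F^3$ has the vertices $[\sum_j\oo\pi^{k_j}b_j]$, placed at the points $(k_1,k_2,k_3)$ of $\mathbb R^3/\mathbb R(1,1,1)$. A type $1$ edge in it increases one coordinate by $1$. So the straight paths of type $1$ are the paths $[L_0],\dots,[L_n]$ where, for some basis,
\begin{equation}\label{straight}
L_j=\oo b_1+\oo b_2+\oo\pi^jb_3\qquad(0\le j\le n).
\end{equation}
The next lemma is standard. We include (2) because \cite{KL1} also describes geodesics in that way.

\begin{lemma}\label{local}
For a path of $n\ge1$ edges of type $1$ in $\B$, the following are equivalent:
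\begin{itemize}
\item[(1)] it is a straight segment in an apartment;
\item[(2)] it is a shortest path in the $1$-skeleton;
\item[(3)] each edge after the first is an out-neighbor of the preceding one.
\end{itemize}
\end{lemma}

\begin{proof}
(1 $\Rightarrow$ 2) Take $L_j$ as in (\ref{straight}). Any path of $m$ edges from $[L_0]$ to $[L_n]$ gives $\pi^mL_0\subset\pi^kL_n\subset L_0$ for some integer $k$. This forces $k\ge0$ and $m\ge k+n$.

(2 $\Rightarrow$ 3) Two consecutive sides of a chamber could be replaced by the third side.

(3 $\Rightarrow$ 1) Represent the vertices by lattices $L_0\supset\dots\supset L_n$, each of index $q$ in the one before. By (3), $\pi L_{j-1}\not\subset L_{j+1}$ for $0<j<n$. If $b\in L_{j-1}\smallsetminus L_j$, then $L_{j-1}=\oo b+L_j$; as $\pi L_j\subset L_{j+1}$, it follows that $\pi b\in L_j\smallsetminus L_{j+1}$. Starting from $b\in L_0\smallsetminus L_1$, we get $\pi^{n-1}b\notin L_n$. Thus the module $L_0/L_n$, which has order $q^n$, is cyclic. By the elementary divisor theorem, some basis satisfies (\ref{straight}) for $j=0$ and $j=n$. It then does so for all $j$, since $L_0/L_n$ has only one submodule of index $q^j$.
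\end{proof}

\subsection{The Euler products}

\begin{proposition}\label{euler}
We have $Z_{1,1}(X_\G,u)=\det(I-L_Eu)^{-1}$ and $Z_{1,2}(X_\G,u)=\det(I-L_E^tu^2)^{-1}$.
\end{proposition}

\begin{proof}
A cycle $e_1,\dots,e_n$ of type $1$ edges has $n\ge3$, since it returns to a vertex of the same type. By Lemma \ref{local}, it is a tailless geodesic if and only if the $(e_j,e_{j+1})$ entry of the $0$-$1$ matrix $L_E$ is $1$ for all $j$ modulo $n$. So there are $\Tr L_E^n$ such cycles. Each is a power of a unique primitive one, and the class of a primitive cycle $C$ has $l(C)$ members. Therefore
$$\log Z_{1,1}(X_\G,u)=\sum_{[C]}\sum_{m\ge1}\frac{u^{m\,l(C)}}{m}=\sum_{n\ge1}\frac{\Tr L_E^n}{n}u^n=-\log\det(I-L_Eu).$$
Reversing cycles gives $Z_{1,2}(X_\G,u)=Z_{1,1}(X_\G,u^2)$, and the second formula follows.
\end{proof}

\section{The chamber determinant}\label{chambers}

\subsection{Schur's formula}
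From now on matrices have entries in $\mathbb C(u)$. Block elimination gives
\begin{equation}\label{schur}
\det\begin{pmatrix}a&b\\c&I\end{pmatrix}=\det(a-bc),\qquad
\det\begin{pmatrix}a&b\\c&d\end{pmatrix}=\det a\,\det(d-ca^{-1}b),
\end{equation}
where $a$ is invertible in the second formula.

\subsection{From chambers to edges}
Define a matrix indexed by $\E$ by
$$D=I+uN+u^2N^t+qu^3I.$$
It is invertible, because it equals $I$ at $u=0$.

\begin{proposition}\label{chamber}
The matrix $D$ satisfies
\begin{itemize}
\item[(1)] $\det(I+L_Bu)=(1-u^3)^{n_2-n_1}\det D$;
\item[(2)] $D(S-uT)=(1-u^3)(S+quT)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $R^3=I$, we have $(1-u^3)R(I-uR)^{-1}=R+uR^2+u^2I$. As $P^tRP=N$, $P^tR^2P=N^t$ and $P^tP=(q+1)I$, this yields
\begin{equation}\label{D}
I+uP^tR(I-uR)^{-1}P=\frac{D}{1-u^3}.
\end{equation}
Applying both formulas (\ref{schur}) to one matrix, we obtain
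$$\det(I+L_Bu)=\det\begin{pmatrix}I-uR&-uRP\\P^t&I\end{pmatrix}=\det(I-uR)\,\det\frac{D}{1-u^3},$$
which is (1). Next, $P(S-uT)=(I-uR)PS$ by Lemma \ref{relations}(3). Hence the left side of (\ref{D}), multiplied on the right by $S-uT$, equals $S-uT+uNS=S+quT$. This is (2).
\end{proof}

\section{A proof of the Main Theorem}\label{proof}

Lemma \ref{relations} gives
\begin{equation}\label{product}
\begin{pmatrix} I+uN & uT\\ S^t & I\end{pmatrix}
\begin{pmatrix} I+u^2N^t & -S\\ -u^2T^t & I\end{pmatrix}
=\begin{pmatrix} D & -(S+quT)\\ S^t+qu^2T^t & -(q^2+q)I\end{pmatrix}.
\end{equation}
Here the upper left block uses $NN^t-TT^t=qI$, the off-diagonal blocks use $NS-T=qT$ and its transpose, and the lower right block is $I-S^tS$.

Since $L_E=TS^t-N$, the first formula of (\ref{schur}) shows that the factors on the left have determinants $\det(I-L_Eu)$ and $\det(I-L_E^tu^2)$. On the right we use the second formula. By Proposition \ref{chamber}(2), $D^{-1}(S+quT)=(S-uT)/(1-u^3)$, so the Schur complement of $D$ is
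\begin{align*}
&\frac{(S^t+qu^2T^t)(S-uT)}{1-u^3}-(q^2+q)I\\
&\qquad=\frac{(q^2+q+1)(1-qu^3)I-A_1u+qA_2u^2-(q^2+q)(1-u^3)I}{1-u^3}=\frac{\Delta}{1-u^3}.
\end{align*}
Taking determinants in (\ref{product}) and applying Proposition \ref{chamber}(1), we find
\begin{align*}
\det(I-L_Eu)\det(I-L_E^tu^2)&=(1-u^3)^{-n_0}\det D\,\det\Delta\\
&=(1-u^3)^{-n_0+n_1-n_2}\det(I+L_Bu)\,\det\Delta.
\end{align*}
This is (\ref{identity}). Together with Proposition \ref{euler} it gives (\ref{zeta}), and the Main Theorem is proved. \qed

\section{Irregular complexes and twists}\label{variants}

\subsection{Complexes of varying thickness}
Let $X$ be a finite two-dimensional simplicial complex whose vertices have types in $\Z/3\Z$, with adjacent vertices of different types. A directed edge has type $1$ if it raises the type by $1$. A pointed chamber is an ordered triangle $(x,y,z)$ with $(x,y)$ and $(y,z)$ of type $1$. Define $L_E,L_B,S,T,P,R,N$ as in \S\ref{operators}, and put $Q=P^tP-I$. This matrix is diagonal, and its entry at an edge is one less than the number of triangles on that edge.

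\begin{theorem}[cf. Kang and Wang \cite{KW}]
Suppose that for any two distinct type $1$ edges $(x,y)$ and $(x',y)$ there is exactly one $z$ such that $(x,y,z)$ and $(x',y,z)$ are both pointed chambers. Then (\ref{identity}) holds for $X$ with $\Delta$ replaced by
$$\Delta_X=I-uS^tT+u^2T^tQS+u^3(S^tS-I-T^tQT).$$
\end{theorem}

\begin{proof}
The formulas for $L_E$ and $L_B$ in (\ref{dictionary}), Lemma \ref{relations}(1), and the relation $RPS=PT$ hold as before. Hence $NS=(Q+I)T$. The hypothesis says that $NN^t=Q+TT^t$. With $D=I+uN+u^2N^t+u^3Q$, equation (\ref{D}) and Proposition \ref{chamber}(1) are unchanged, and Proposition \ref{chamber}(2) becomes $D(S-uT)=(1-u^3)(S+uQT)$. The right side of (\ref{product}) becomes
$$\begin{pmatrix}D&-(S+uQT)\\S^t+u^2T^tQ&I-S^tS\end{pmatrix},$$
in which the Schur complement of $D$ is
$$\frac{(S^t+u^2T^tQ)(S-uT)}{1-u^3}+I-S^tS=\frac{\Delta_X}{1-u^3}.$$
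Take determinants as in \S\ref{proof}.
\end{proof}

The abstract affine complexes of type $\widetilde A_2$ satisfy this hypothesis \cite[\S2.2]{KW}. For them, $\det\Delta_X$ is the M\"obius vertex polynomial, as written out in \cite[\S2.3]{Ka}, so the theorem is the determinant form of the main identity of \cite{KW}.

\subsection{Twisting by a representation}
The relations (\ref{dictionary}) and those of Lemma \ref{relations}, apart from the value of $\det(I-uR)$, also hold for the corresponding locally finite matrices on $\B$ itself. These matrices and their transposes commute with $\G$. They therefore act on the $\G$-equivariant functions with values in a complex representation of $\G$ of finite dimension $d$, which is the setting of \cite{KL2}. The three function spaces have dimensions $dn_0$, $dn_1$ and $3dn_2$, and on the last one $\det(I-uR)=(1-u^3)^{dn_2}$. The proof of (\ref{identity}) uses nothing else. Thus (\ref{identity}) holds for the twisted operators with $d\,\chi(X_\G)$ in place of $\chi(X_\G)$, all transposes being formed on $\B$.

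\end{document}
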